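\documentclass[11pt]{amsart}

\usepackage[a4paper,margin=1.05in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\R}{\mathbb R}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\cof}{\operatorname{cof}}
\newcommand{\Id}{\mathrm I}

\title[Rigidity for the $k$-Hessian equation]{A short proof of rigidity for
convex entire solutions to the $k$-Hessian equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Zhou and Zhu that convex $C^2$ entire
solutions of $\sigma_k(D^2u)=c_0>0$ are quadratic polynomials. The proof covers
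all $1\le k\le n$ at once. It is based on a Jacobi inequality for the leading
principal minors of the inverse Hessian, and it needs no limiting equations,
weak solutions, or induction on dimension.
\end{abstract}

\maketitle

\section{Introduction}

For a symmetric matrix $H$, write $\sigma_k(H)$ for the sum of its principal
$k\times k$ minors. We give a new proof of the following rigidity theorem for
\begin{equation}\label{eq:main}
 \sigma_k(D^2u)=c_0>0\qquad\text{in }\R^n.
\end{equation}

\begin{theorem}\label{thm:main}
Let $1\le k\le n$. Every solution $u\in C^2(\R^n)$ of \eqref{eq:main} with
$D^2u\ge0$ has the form
\[
 u(x)=\tfrac12x^TQx+a\cdot x+b,\qquad Q\ge0,\quad a\in\R^n,\quad b\in\R.
\]
\end{theorem}

The case $k=1$ reduces to Liouville's theorem, and $k=n$ is due to J\"orgens,
Calabi, and Pogorelov \cite{Jorgens,Calabi,Pogorelov}. Chang and Yuan
\cite{CY} settled $k=2$, and Shankar and Yuan \cite{SY} extended that case to
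semiconvex solutions. The remaining range $3\le k\le n-1$ is the main theorem
of Zhou and Zhu \cite{ZZ}. None of these results is used below.

\medskip

Before \cite{ZZ}, rigidity in that range required a condition at infinity.
Bao, Chen, Guan, and Ji \cite{BCGJ} and Li, Ren, and Wang \cite{LRW} assumed
$u(x)\ge a|x|^2-b$ with $a>0$. Hu and Jiao \cite{HJ} have since shown that
this bound suffices without convexity. The two hypotheses cannot both be
dropped, by the examples of Warren \cite{Warren}. Ren and Sun \cite{RS} and
Cao and Jiang \cite{CJ} apply the theorem of \cite{ZZ} to sum Hessian and
Hessian quotient equations. Qiu, Yan, Zhou, and Zhu \cite{QYZZ} treat
semiconvex solutions of $\sigma_k/\sigma_l=1$ with $k-l\le2$. We know of no
earlier proof for $3\le k\le n-1$ other than the one in \cite{ZZ}.

That proof maps large sections to sets comparable to a ball. The coefficients
of the transformed operator may then degenerate. To rule this out, Zhou and Zhu
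develop a regularity theory for convex viscosity solutions of the limiting
equations, by induction on dimension. They use hyperbolic and stable
polynomials, the Dirichlet problem for Hessian quotients, Caffarelli's
localization theorem, and Savin's perturbation theorem. All of this is avoided
here. Beyond standard facts, we quote John's lemma, the constant rank theorem,
and the Evans--Krylov estimate. The last two are also used in \cite{ZZ}.

\medskip

The argument runs as follows. After removing the flat directions, we may assume
that $M=(D^2u)^{-1}$ exists. We show that every ball admits a point $z$, not
necessarily in the ball, such that
\begin{equation}\label{eq:goal}
 D^2u(z)\le C(n)\,D^2u(x)\qquad\text{for all $x$ in the ball}.
\end{equation}
Since $\sigma_k(D^2u(z))=c_0$, this gives a global Hessian bound in a few
lines. To prove \eqref{eq:goal}, we study the functions $g_e=\log(e^TMe)$ on a
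large section. A contact set argument gives $g_e\ge g_e(x)-C$ on a set of
definite measure. An integral estimate gives $|g_e-g_e(z)|\le C$ outside a set
of small measure, with one point $z$ for all $e$. The two sets meet, and
\eqref{eq:goal} follows.

Two ideas make this possible. The first is the inequality
\eqref{eq:flag}. It says that the linearized operator, applied to the sum of
the logarithms of the leading principal minors of $M$, controls the gradients
of all the $g_e$ simultaneously. We therefore never need a lower bound for
$\det D^2u$, which is what is lost when the coefficients degenerate. The second
is to normalize only the $k$ shortest axes of a section. The other directions
are scaled like the $k$-th one and cut off by a quadratic barrier.

The scalar inequality \eqref{eq:scalar} is due to Zhou and Zhu \cite{ZZ}, who
relate it to work of Guan and Sroka \cite{GS}; we include a proof. From
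\cite{ZZ} we also take the use of averages of orthogonal projections, the plan
of combining a Jacobi inequality with integral and contact set estimates, and
the opening and closing reductions in Section~\ref{sec:entire}. Our contact set
lemma is the classical Alexandrov--Bakelman--Pucci measure estimate
\cite[Chapter~4]{CC}, used on sections as by Caffarelli and Guti\'errez
\cite{CG}. Nonconvex barriers for Hessian equations appear in Chou and Wang
\cite{CW} and Mooney \cite{Mooney}. Weak Harnack inequalities for Hessian
eigenvalues, with constants depending on the solution, were proved by
Sz\'ekelyhidi and Weinkove \cite{SW2}.

Section~\ref{sec:operators} sets up the operators and normalizes the sections.
Section~\ref{sec:harnack} proves \eqref{eq:goal}, and
Section~\ref{sec:entire} deduces Theorem~\ref{thm:main}.

\section{Sums of minors and normalized sections}\label{sec:operators}

The letters $c,C$ denote positive constants that depend only on $n$, unless
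stated otherwise. We write $|X|$ for the Hilbert--Schmidt norm of a matrix,
$X:Y=\tr(XY)$, and $e_1,\dots,e_n$ for the standard basis. Eigenvalues are
listed in decreasing order.

\begin{definition}\label{def:minors}
A \emph{sum of $k$-minors} is a function on symmetric $n\times n$ matrices of
the form
\[
 P(X)=\sum_\nu\det(A_\nu^TXA_\nu),
\]
where the $A_\nu$ are finitely many $n\times k$ matrices of rank $k$.
\end{definition}

The operator $\sigma_k$ is an example. For a smooth solution of $P(D^2w)=1$
with $D^2w>0$, put
\[
 F=DP(D^2w),\qquad Lf=\sum_{i,j}F^{ij}f_{ij},\qquad
 |Df|_F^2=\sum_{i,j}F^{ij}f_if_j.
\]
Then $F=\sum_\nu A_\nu\cof(A_\nu^TD^2wA_\nu)A_\nu^T\ge0$. The matrix
$A_\nu^TD^2wA_\nu$ is the Hessian of $t\mapsto w(y+A_\nu t)$, and the cofactor
matrix of a Hessian is divergence free. Together with Euler's identity, this
gives
\begin{equation}\label{eq:divfree}
 \sum_i\partial_iF^{ij}=0,\qquad Lw=k.
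\end{equation}
If $T$ is invertible and $h>0$, then $w(Ty)/h$ solves an equation of the same
type, with $A_\nu$ replaced by $\sqrt h\,T^{-1}A_\nu$. Under this change of
variables, $Lf$ and $|Df|_F^2$ are both multiplied by $h$.

Next let $H\ge0$ satisfy $\sigma_k(H)=1$, and let $\lambda_i$ be its
eigenvalues. Comparing $\sigma_k$ with its largest term, we have
\begin{equation}\label{eq:product}
 \binom nk^{-1}\le\lambda_1\cdots\lambda_k\le1.
\end{equation}
Let $\widehat H$ have the same eigenvectors as $H$, with eigenvalues
$\widehat\lambda_i=\max\{\lambda_i,\lambda_k\}>0$. The eigenvalues of
$D\sigma_k(H)$ are the sums $\partial\sigma_k/\partial\lambda_i$, and the
largest term in the $i$-th sum is
$\lambda_1\cdots\lambda_k/\widehat\lambda_i$. Hence
\begin{equation}\label{eq:hat}
 c\widehat H^{-1}\le D\sigma_k(H)\le C\widehat H^{-1}.
\end{equation}

The next lemma collects everything we need about the shape of large sections.
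It uses John's lemma \cite{John}: for every convex body $K\subset\R^n$ there are
a point $\bar x$ and an ellipsoid $\mathcal E$ centered at zero with
$\bar x+\mathcal E\subset K\subset\bar x+n\mathcal E$.

\begin{lemma}\label{lem:normalize}
There are positive constants $R,\varepsilon,c$, depending only on $n$, with the
following property. Let $u\in C^\infty(\R^n)$ satisfy $D^2u>0$,
$\sigma_k(D^2u)=1$, $u(0)=0$, and $Du(0)=0$, and let $r>0$. Then there are a
rescaling $w(y)=u(Ty)/h$, with linearized operator $L$ and coefficient matrix
$F$, and functions $v,\psi\in C^\infty(\R^n)$ such that:
\begin{enumerate}
\item[(a)] $v$ is convex, $0\le w\le v$, and
 $T^{-1}B_r\subset\{v\le1\}\subset\{v\le6\}\subset B_R$;
\item[(b)] $v-1\le\psi\le v$ on $\{v\le6\}$, and $L\psi\le k-\varepsilon\tr F$;
\item[(c)] $F\ge c(\Delta w)^{-1}\Id$;
\item[(d)] $\det F\ge c$ at every point where $\tr F\le k/\varepsilon$.
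\end{enumerate}
\end{lemma}

\begin{proof}
The function $u$ is convex and has a strict minimum at zero, so
$K_h=\{u\le6h\}$ is a convex body for each $h>0$. After a rotation, John's lemma
gives
\[
 \bar x+\mathcal E\subset K_h\subset\bar x+n\mathcal E,\qquad
 \mathcal E=\Big\{x:\sum_i\beta_ix_i^2\le h\Big\},\qquad
 \beta_1\ge\dots\ge\beta_n>0.
\]
As $0\in K_h$, we have $K_h\subset2n\mathcal E$. The sets $K_h$ contain any
given ball once $h$ is large, so $\beta_1/h\to0$ as $h\to\infty$.

The function $u-7\sum_i\beta_i(x_i-\bar x_i)^2$ is nonnegative at $\bar x$ and
negative on the boundary of $\bar x+\mathcal E$. At an interior maximum,
$0<D^2u\le14\diag(\beta_i)$. By \eqref{eq:product},
\begin{equation}\label{eq:beta}
 \beta_1\cdots\beta_k\ge c.
\end{equation}
Now set
\[
 b_i=\max\{\beta_i,\beta_k\},\qquad G=\diag(b_i),\qquad T=\sqrt h\,G^{-1/2}.
\]
With $H=D^2u(Ty)$, we have
\[
 D^2w=G^{-1/2}HG^{-1/2},\qquad F=G^{1/2}D\sigma_k(H)G^{1/2}.
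\]
Write $y=(y',y'')\in\R^k\times\R^{n-k}$. The inclusion
$K_h\subset2n\mathcal E$ shows that $|y'|\le2n$ on $\{w\le6\}$. Define
\[
 v=w+\varepsilon|y''|^2,\qquad \psi=v-\frac{|y'|^2}{4n^2},
\]
where $\varepsilon$ is chosen below. If $k=n$, the variable $y''$ is absent.

For (a), take $R^2=4n^2+6/\varepsilon+1$. On $T^{-1}B_r$ we have
$v\le(\sup_{B_r}u+\varepsilon\beta_1r^2)/h$, and we fix $h$ so large that this
is at most $1$.

The first assertion of (b) follows from $|y'|\le2n$. For the second, note that
$F^{ii}\le Cb_k/\lambda_k$ for $i>k$, by \eqref{eq:hat}. The matrix
$\widehat H$ equals $\lambda_k\Id$ on a subspace of dimension $n-k+1$, and this
subspace contains a unit vector $\xi\in\R^k\times\{0\}$. Therefore
\[
 \sum_{i\le k}F^{ii}\ge b_k\,\xi^TD\sigma_k(H)\xi\ge cb_k/\lambda_k.
\]
It follows that $\sum_{i\le k}F^{ii}\ge c_1\tr F$ for some $c_1=c_1(n)>0$.
With $\varepsilon=c_1/(6n^2)$, we get from \eqref{eq:divfree}
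\[
 L\psi=k+2\varepsilon\sum_{i>k}F^{ii}-\frac1{2n^2}\sum_{i\le k}F^{ii}
 \le k-\varepsilon\tr F.
\]

For (c), observe that $H\le(\Delta w)G$. Comparing $k$-th eigenvalues gives
$\lambda_k\le(\Delta w)b_k$. Since $b_k\Id\le G$, we obtain
$\widehat H\le H+\lambda_k\Id\le2(\Delta w)G$, and \eqref{eq:hat} applies.

For (d), suppose $\tr F\le k/\varepsilon$. Then $G\le C\widehat H$ by
\eqref{eq:hat}, so $\lambda_i/b_i\ge c$ for $i\le k$. The product of these $k$
ratios is at most $C$, by \eqref{eq:product} and \eqref{eq:beta}. Hence each of
them is at most $C$. For $i>k$ we have
$\widehat\lambda_i/b_i=\lambda_k/b_k$. Thus
$\det F\ge c\prod_ib_i/\widehat\lambda_i\ge c$.
\end{proof}

\section{A one-sided Harnack inequality for the Hessian}\label{sec:harnack}

This section proves the main estimate.

\begin{theorem}\label{thm:harnack}
Let $1\le k\le n$, and let $u\in C^\infty(\R^n)$ satisfy $D^2u>0$ and
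$\sigma_k(D^2u)=1$. For every $r>0$ there is a point $z\in\R^n$ such that
\[
 D^2u(z)\le C\,D^2u(x)\qquad\text{for all }x\in B_r,
\]
where $C$ depends only on $n$.
\end{theorem}

We derive two Jacobi inequalities. One leads to an integral bound, and the other
to a lower bound for the measure of a contact set.

\subsection{Jacobi inequalities for the inverse Hessian}

Let $M_{[m]}$ denote the upper left $m\times m$ block of a matrix $M$.

\begin{lemma}\label{lem:jacobi}
Let $P$ be a sum of $k$-minors, and let $w$ be a smooth solution of
$P(D^2w)=1$ with $D^2w>0$. Put
\[
 M=(D^2w)^{-1},\qquad g_e=\log(e^TMe)\quad(e\ne0),\qquad
 g=\sum_{m=1}^n\log\det M_{[m]}.
\]
Then, for every $e\ne0$,
\begin{align}
 |Dg_e|_F^2&\le k\,Lg_e,\label{eq:scalar}\\
 |Dg|_F^2+|Dg_e|_F^2&\le C\,Lg.\label{eq:flag}
\end{align}
\end{lemma}

\begin{proof}
Fix a point, and write $M=TT^T$ there with $T$ lower triangular. The inverse
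Hessian of $w(Ty)$ is $T^{-1}MT^{-T}$. Since $T^{-1}$ is lower triangular, this
change of variables adds a constant to $g$. It also replaces $g_e$ by
$g_{T^Te}$. So we may assume that $D^2w=M=\Id$ at the point, and that $|e|=1$.
All formulas below are evaluated at this point.

Let $\Pi_\nu$ be the orthogonal projection onto the range of $A_\nu$, and let
$p_\nu=\det(A_\nu^TA_\nu)$. Then $\sum_\nu p_\nu=P(\Id)=1$. For a function $f$
of a projection, write $\langle f(\Pi)\rangle=\sum_\nu p_\nu f(\Pi_\nu)$, and put
$\Pi^\perp=\Id-\Pi$. Expanding each determinant, we find for symmetric $Y$
\[
 P(\Id+tY)=\Big\langle1+t\tr(\Pi Y)
 +\frac{t^2}2\big((\tr\Pi Y)^2-|\Pi Y\Pi|^2\big)\Big\rangle+O(t^3).
\]
In particular $F=\langle\Pi\rangle$ and $|Df|_F^2=\langle|\Pi Df|^2\rangle$.
Take $Y=D^2w_e$. Two differentiations of the equation in the direction $e$ give
\[
 Lw_{ee}=\big\langle|\Pi Y\Pi|^2-(\tr\Pi Y)^2\big\rangle.
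\]
With $Y_i=D^2w_i$, the derivatives of the inverse matrix are
$\partial_iM=-Y_i$ and $\partial_{ij}M=Y_iY_j+Y_jY_i-D^2w_{ij}$. The symmetry of
third derivatives gives $Y_ie=Ye_i$. Hence $D(e^TMe)=-Ye$ and
\begin{equation}\label{eq:LM}
 L(e^TMe)=2\big\langle|\Pi Y|^2\big\rangle-Lw_{ee}
 =\big\langle|\Pi Y|^2+|\Pi Y\Pi^\perp|^2+(\tr\Pi Y)^2\big\rangle.
\end{equation}

We first prove \eqref{eq:scalar}. Let $\gamma_1,\dots,\gamma_k$ be the
eigenvalues of $\Pi Y\Pi$ on the range of $\Pi$, numbered so that $|\gamma_1|$
is the largest modulus. From $\gamma_1=\tr(\Pi Y)-\sum_{i\ge2}\gamma_i$ and the
Cauchy--Schwarz inequality,
\[
 (1+1/k)\gamma_1^2\le|\Pi Y\Pi|^2+(\tr\Pi Y)^2.
\]
Also $|\Pi Ye|^2\le\gamma_1^2+|\Pi Y\Pi^\perp|^2$, because
\[
 (\Pi Y)(\Pi Y)^T=(\Pi Y\Pi)^2+(\Pi Y\Pi^\perp)(\Pi Y\Pi^\perp)^T.
\]
Since $|\Pi Y|^2=|\Pi Y\Pi|^2+|\Pi Y\Pi^\perp|^2$ and $1+1/k\le2$, the right side
of \eqref{eq:LM} is at least $(1+1/k)\langle|\Pi Ye|^2\rangle$. As
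$Lg_e=L(e^TMe)-\langle|\Pi Ye|^2\rangle$, this is \eqref{eq:scalar}.

We turn to \eqref{eq:flag}. We have $DM_{jl}=-Y_le_j$ and
$|\Pi Y_l|^2=\sum_j|\Pi Y_le_j|^2$. By \eqref{eq:LM} with $e=e_l$,
\begin{align*}
 L\log\det M_{[m]}
 &=\sum_{l\le m}LM_{ll}-\sum_{j,l\le m}|DM_{jl}|_F^2\\
 &=\sum_{l\le m}\Big\langle\sum_{j>m}|\Pi Y_le_j|^2
   +|\Pi Y_l\Pi^\perp|^2+(\tr\Pi Y_l)^2\Big\rangle.
\end{align*}
Every term is nonnegative. Keep the one with $l=m$ and sum over $m$. This gives
$Lg\ge\langle q^2\rangle$, where $q=q(\Pi)\ge0$ is defined by
\[
 q^2=\sum_{j>l}|\Pi Y_le_j|^2+\sum_l|\Pi Y_l\Pi^\perp|^2+\sum_l(\tr\Pi Y_l)^2.
\]
We claim that $q$ controls all the numbers
$S_{ijl}=(\Pi Y_l)_{ij}=\sum_s\Pi_{is}w_{sjl}$. They are symmetric in $j$ and
$l$, so
\[
 |S_{ijl}|\le q\qquad\text{if }j\ne l.
\]
If $i\ne j$, then $S_{ijj}-S_{jij}$ is the $(i,j)$ entry of
\[
 \Pi Y_j-Y_j\Pi=\Pi Y_j\Pi^\perp-(\Pi Y_j\Pi^\perp)^T.
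\]
Hence $|S_{ijj}|\le|S_{jij}|+2q\le3q$. Finally,
\[
 |S_{iii}|=\Big|\tr(\Pi Y_i)-\sum_{j\ne i}S_{jji}\Big|\le nq.
\]
This proves the claim, and therefore
\[
 \sum_{j,l}|DM_{jl}|_F^2=\Big\langle\sum_{i,j,l}S_{ijl}^2\Big\rangle\le C\,Lg.
\]
Both $Dg=\sum_l(n+1-l)DM_{ll}$ and
$Dg_e=\sum_{j,l}(e\cdot e_j)(e\cdot e_l)DM_{jl}$ are linear combinations of the
vectors $DM_{jl}$ with bounded coefficients. So \eqref{eq:flag} follows.
\end{proof}

\subsection{The integral bound}

In the next two lemmas, $w,v,\psi$ are as in Lemma~\ref{lem:normalize}, and
$g,g_e$ are formed from $w$. We work in the open convex set
\[
 \Omega=\{v<4\}\subset B_R.
\]

\begin{lemma}\label{lem:integral}
For each $\delta>0$ there are a point $z$ and a set $N\subset\Omega$ with
$|N|\le\delta$ such that
\[
 |g_e(y)-g_e(z)|\le C_\delta\qquad\text{for all }y\in\Omega\setminus N
 \text{ and all }e\ne0.
\]
Here $C_\delta$ depends only on $n$ and $\delta$.
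\end{lemma}

\begin{proof}
Let $\rho=(5-\psi)_+$ on $\{v\le6\}$ and $\rho=0$ elsewhere. By
Lemma~\ref{lem:normalize}(b), $\rho$ vanishes on $\{v=6\}$. So it is Lipschitz
and supported in $B_R$. Moreover $\rho\le6$, and $\rho\ge1$ on $\Omega$. By
\eqref{eq:divfree} and $L\psi\le k$,
\[
 \int|D\rho|_F^2=-\int\sum_{i,j}F^{ij}\rho_i\psi_j=\int\rho\,L\psi\le C.
\]
Another integration by parts and \eqref{eq:flag} give
\[
 \int\rho^2Lg=-2\int\rho\sum_{i,j}F^{ij}\rho_ig_j
 \le C\Big(\int|D\rho|_F^2\Big)^{1/2}\Big(\int\rho^2Lg\Big)^{1/2}.
\]
Since $Lg\ge0$, we conclude that
\begin{equation}\label{eq:energy}
 \int_\Omega Lg\le C.
\end{equation}

For $\tau>0$, consider the open convex set
\[
 \Omega'=\{y\in\Omega:y\pm\tau e_i\in\Omega\text{ for all }i\}.
\]
The $i$-th condition removes length at most $2\tau$ from each chord of $\Omega$
parallel to $e_i$. Thus $|\Omega\setminus\Omega'|\le2n\tau(2R)^{n-1}$, and we
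choose $\tau$ to make this bound equal to $\delta/2$. We may assume that
$\Omega'$ is nonempty, for otherwise $N=\Omega$ works. Because $w$ is convex and
$0\le w\le4$ in $\Omega$, we have $|w_i|\le4/\tau$ in $\Omega'$. Integrating
$w_{ii}$ along the chords of $\Omega'$ parallel to $e_i$, we get
$\int_{\Omega'}\Delta w\le C_\delta$.

Put $J=\max_{|e|=1}|Dg_e|$. By Lemma~\ref{lem:normalize}(c) and
\eqref{eq:flag}, $J^2\le C\,\Delta w\,Lg$. Hence \eqref{eq:energy} and the
Cauchy--Schwarz inequality yield $\int_{\Omega'}J\le C_\delta$.

It remains to run the usual proof of the Poincar\'e inequality. For
$y,z\in\Omega'$ and every $e\ne0$,
\[
 |g_e(y)-g_e(z)|\le\Theta(y,z):=2R\int_0^1J(ty+(1-t)z)\,dt.
\]
Integrate first in $y$ when $t\ge1/2$, and first in $z$ when $t<1/2$. Since
$\Omega'$ is convex,
\[
 \int_{\Omega'}\int_{\Omega'}\Theta(y,z)\,dy\,dz
 \le2^{n+1}R\,|\Omega'|\int_{\Omega'}J.
\]
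So some $z\in\Omega'$ satisfies $\int_{\Omega'}\Theta(y,z)\,dy\le C_\delta$. By
Chebyshev's inequality, $\Theta(y,z)\le2C_\delta/\delta$ for all $y\in\Omega'$
outside a set of measure at most $\delta/2$. Let $N$ be the union of this set
with $\Omega\setminus\Omega'$.
\end{proof}

\subsection{The pointwise bound}

\begin{lemma}\label{lem:contact}
There is $\mu=\mu(n)>0$ such that, whenever $v(y_0)\le1$ and $e\ne0$,
\[
 \big|\{y\in\Omega:g_e(y_0)\le g_e(y)+k\log4\}\big|\ge\mu.
\]
\end{lemma}

\begin{proof}
Set $\phi=\exp\big((g_e(y_0)-g_e)/k\big)$ and $\Phi=\phi+\psi$. Then $\phi>0$,
$\phi(y_0)=1$, and $L\phi\le0$ by \eqref{eq:scalar}. It suffices to bound from
below the measure of
\[
 \mathcal C=\{y\in\Omega:\phi(y)\le4,\ D^2\Phi(y)\ge0\}.
\]
Given $|p|\le1/(2R)$, let $y$ minimize $\Phi(y)-p\cdot y$ over the compact set
$\{v\le6\}$. Then
\[
 \phi(y)+v(y)-1\le\Phi(y)\le\Phi(y_0)+p\cdot(y-y_0)\le3.
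\]
Thus $v(y)<4$ and $\phi(y)\le4$. The minimum is interior, so $y\in\mathcal C$
and $D\Phi(y)=p$. This shows that $D\Phi(\mathcal C)$ contains $B_{1/(2R)}$.

On $\mathcal C$, Lemma~\ref{lem:normalize}(b) gives
\[
 0\le F:D^2\Phi\le k-\varepsilon\tr F.
\]
Hence $\tr F\le k/\varepsilon$ there, and $\det F\ge c$ by
Lemma~\ref{lem:normalize}(d). The arithmetic--geometric mean inequality now
gives $\det D^2\Phi\le(k/n)^n/\det F\le C$ on $\mathcal C$. Therefore
\[
 |B_{1/(2R)}|\le\int_{\mathcal C}\det D^2\Phi\le C|\mathcal C|.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:harnack}]
Subtract the tangent plane of $u$ at zero and apply
Lemma~\ref{lem:normalize}. Take $z$ and $N$ from Lemma~\ref{lem:integral} with
$\delta=\mu/2$. Let $y_0\in T^{-1}B_r$ and $e\ne0$. The set in
Lemma~\ref{lem:contact} contains a point $y\notin N$, and so
\[
 g_e(y_0)\le g_e(y)+k\log4\le g_e(z)+C.
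\]
Neither $z$ nor $C$ depends on $e$ or $y_0$. Thus $M(y_0)\le CM(z)$, which is
equivalent to $D^2w(z)\le CD^2w(y_0)$. Since $D^2w(y)=h^{-1}T^TD^2u(Ty)T$, the
point $Tz$ has the required property.
\end{proof}

\section{Entire solutions}\label{sec:entire}

We recall two theorems in the form in which they are used.

\smallskip
\noindent\emph{The constant rank theorem} (Bian and Guan \cite{BG}; see also
\cite[Theorem~1.1]{SW1}). Let $\mathcal F$ be a smooth function on symmetric
matrices such that $X\mapsto\mathcal F(X^{-1})$ is convex on $\{X>0\}$. Let $u$
be a smooth convex solution of $\mathcal F(D^2u)=0$ on a connected open set,
with $D\mathcal F(D^2u)>0$. Then the rank of $D^2u$ is constant.

\smallskip
\noindent\emph{The Evans--Krylov estimate} \cite[Theorem~6.6]{CC}. Let
$\mathcal F$ be concave and uniformly elliptic, and let $u\in C^2(B_1)$ solve
$\mathcal F(D^2u)=0$. Then
\[
 \|u\|_{C^{2,\alpha}(B_{1/2})}\le C\big(\|u\|_{L^\infty(B_1)}+|\mathcal F(0)|\big),
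\]
where $\alpha\in(0,1)$ and $C$ depend only on $n$ and the ellipticity constants.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Multiply $u$ by a constant and subtract an affine function, so that $c_0=1$,
$u(0)=0$, and $Du(0)=0$. By \eqref{eq:hat}, the equation is elliptic along $u$.
A $C^2$ solution of a smooth elliptic equation is smooth
\cite[Lemma~17.16]{GT}, so $u\in C^\infty$.

We first reduce to the case $D^2u>0$. The function $X\mapsto\sigma_k(X^{-1})$ is
a symmetric convex function of the eigenvalues of $X>0$. It is therefore convex
in $X$, by Davis's theorem \cite{Davis}. The constant rank theorem shows that
$D^2u$ has constant rank $m$, and $m\ge k$ by \eqref{eq:product}. Consequently
the level set $V=\{Du=0\}$ is a closed submanifold of dimension $n-m$ without
boundary. It is also convex, being the set where $u$ attains its minimum. Hence
$V$ is open and closed in its affine hull, so it is a linear subspace. For
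$\xi\in V$, convexity and $u|_V=0$ give
\[
 u(x+\xi)=\lim_{t\downarrow0}u\big((1-t)x+t(\xi/t)\big)\le u(x).
\]
The same holds for $-\xi$, so $u$ is invariant under translation by $V$. Its
restriction to $V^\perp\cong\R^m$ solves the same equation and has positive
definite Hessian. We may therefore assume that $m=n$.

Next we bound the Hessian. Let $\lambda_i(x)$ be the eigenvalues of $D^2u(x)$.
Given $x$, apply Theorem~\ref{thm:harnack} to a ball $B_r$ containing $x$. We
obtain a point $z$ with $\lambda_1(z)\le C\lambda_1(0)$ and
$\lambda_k(z)\le C\lambda_k(x)$. By \eqref{eq:product} at $z$,
\[
 \lambda_k(x)\ge c\lambda_k(z)\ge c\lambda_1(z)^{1-k}\ge c\lambda_1(0)^{1-k}.
\]
By \eqref{eq:product} at $x$, we also have
$\lambda_1(x)\le\lambda_k(x)^{1-k}$. Thus there is $\Lambda<\infty$, depending
on $u$, such that
\begin{equation}\label{eq:global}
 \Lambda^{-1}\le\lambda_k(x)\le\lambda_1(x)\le\Lambda
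 \qquad\text{for all }x\in\R^n.
\end{equation}

Finally, define
\[
 \mathcal F(X)=\inf_{x\in\R^n}D\sigma_k(D^2u(x)):X-k.
\]
This operator is concave, and it is uniformly elliptic by \eqref{eq:hat} and
\eqref{eq:global}. Since $\sigma_k^{1/k}$ is concave and homogeneous of degree
one on positive definite matrices, we have
$D\sigma_k(D^2u(x)):D^2u(x')\ge k$, with equality when $x=x'$. Hence
$\mathcal F(D^2u)=0$. The functions $s^{-2}u(sx)$ solve the same equation and
take values in $[0,\Lambda/2]$ on $B_1$. The Evans--Krylov estimate gives
\[
 |D^2u(x)-D^2u(0)|\le C(n,\Lambda)\,(|x|/s)^\alpha\qquad\text{for }s>2|x|.
\]
As $s\to\infty$, we find that $D^2u(x)=D^2u(0)$ for every $x$.
\end{proof}

\section*{AI Disclosure}
The proof and the text were produced by an AI model, starting from \cite{ZZ}.
The ideas taken from that paper and from other sources are identified in the
introduction.

\begin{thebibliography}{99}
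\raggedright

\bibitem{BCGJ}
J.~Bao, J.~Chen, B.~Guan, and M.~Ji,
Liouville property and regularity of a Hessian quotient equation,
\emph{Amer. J. Math.} \textbf{125} (2003), 301--316.

\bibitem{BG}
B.~Bian and P.~Guan,
A microscopic convexity principle for nonlinear partial differential equations,
\emph{Invent. Math.} \textbf{177} (2009), 307--335.

\bibitem{CC}
L.~A.~Caffarelli and X.~Cabr\'e,
\emph{Fully Nonlinear Elliptic Equations},
Amer. Math. Soc. Colloq. Publ., vol.~43, Providence, RI, 1995.

\bibitem{CG}
L.~A.~Caffarelli and C.~E.~Guti\'errez,
Properties of the solutions of the linearized Monge--Amp\`ere equation,
\emph{Amer. J. Math.} \textbf{119} (1997), 423--465.

\bibitem{Calabi}
E.~Calabi,
Improper affine hyperspheres of convex type and a generalization of a theorem
by K.~J\"orgens,
\emph{Michigan Math. J.} \textbf{5} (1958), 105--126.

\bibitem{CJ}
N.~Cao and F.~Jiang,
Liouville theorem for the Hessian quotient equations $\sigma_n/\sigma_k=1$,
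preprint (2026), arXiv:2612.02297.

\bibitem{CY}
S.-Y.~A.~Chang and Y.~Yuan,
A Liouville problem for the Sigma-2 equation,
\emph{Discrete Contin. Dyn. Syst.} \textbf{28} (2010), 659--664.

\bibitem{CW}
K.-S.~Chou and X.-J.~Wang,
A variational theory of the Hessian equation,
\emph{Comm. Pure Appl. Math.} \textbf{54} (2001), 1029--1064.

\bibitem{Davis}
C.~Davis,
All convex invariant functions of hermitian matrices,
\emph{Arch. Math.} \textbf{8} (1957), 276--278.

\bibitem{GT}
D.~Gilbarg and N.~S.~Trudinger,
\emph{Elliptic Partial Differential Equations of Second Order},
2nd ed., Springer, Berlin, 1983.

\bibitem{GS}
P.~Guan and M.~Sroka,
A special concavity property for positive Hessian quotient operators,
\emph{Discrete Contin. Dyn. Syst.} \textbf{54} (2026), 50--60.

\bibitem{HJ}
J.~Hu and H.~Jiao,
A Liouville theorem for the real $k$-Hessian equation with a one-sided growth
condition, preprint (2026), arXiv:2610.35565.

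\bibitem{John}
F.~John,
Extremum problems with inequalities as subsidiary conditions,
in \emph{Studies and Essays Presented to R.~Courant on his 60th Birthday},
Interscience, New York, 1948, 187--204.

\bibitem{Jorgens}
K.~J\"orgens,
\"Uber die L\"osungen der Differentialgleichung $rt-s^2=1$,
\emph{Math. Ann.} \textbf{127} (1954), 130--134.

\bibitem{LRW}
M.~Li, C.~Ren, and Z.~Wang,
An interior estimate for convex solutions and a rigidity theorem,
\emph{J. Funct. Anal.} \textbf{270} (2016), 2691--2714.

\bibitem{Mooney}
C.~Mooney,
Strict $2$-convexity of convex solutions to the quadratic Hessian equation,
\emph{Proc. Amer. Math. Soc.} \textbf{149} (2021), 2473--2477.

\bibitem{Pogorelov}
A.~V.~Pogorelov,
On the improper convex affine hyperspheres,
\emph{Geom. Dedicata} \textbf{1} (1972), 33--46.

\bibitem{QYZZ}
G.~Qiu, J.~Yan, X.~Zhou, and R.~Zhu,
Rigidity for semiconvex entire solutions of Hessian quotient equations,
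preprint (2026), arXiv:2611.31992.

\bibitem{RS}
C.~Ren and X.~Sun,
Rigidity of convex entire solutions to sum Hessian equations,
preprint (2026), arXiv:2610.33397.

\bibitem{SY}
R.~Shankar and Y.~Yuan,
Rigidity for general semiconvex entire solutions to the sigma-2 equation,
\emph{Duke Math. J.} \textbf{171} (2022), 3201--3214.

\bibitem{SW1}
G.~Sz\'ekelyhidi and B.~Weinkove,
On a constant rank theorem for nonlinear elliptic PDEs,
\emph{Discrete Contin. Dyn. Syst.} \textbf{36} (2016), 6523--6532.

\bibitem{SW2}
G.~Sz\'ekelyhidi and B.~Weinkove,
Weak Harnack inequalities for eigenvalues and constant rank theorems,
\emph{Comm. Partial Differential Equations} \textbf{46} (2021), 1585--1600.

\bibitem{Warren}
M.~Warren,
Nonpolynomial entire solutions to $\sigma_k$ equations,
\emph{Comm. Partial Differential Equations} \textbf{41} (2016), 848--853.

\bibitem{ZZ}
X.~Zhou and R.~Zhu,
Rigidity for convex entire solutions to the $k$-Hessian equation,
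preprint (2026), arXiv:2609.20445.

\end{thebibliography}
\end{document}
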